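\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Leak}{Leak}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\title{Optimal Ramsey multiplicity bounds for degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dragani\'c and Sudakov recently proved that the Ramsey multiplicity constant of an $n$-vertex graph $H$ is at least $2^{-O(\Delta(H)n)}$, where $\Delta(H)$ is the maximum degree. We show that for two colors, maximum degree can be replaced by degeneracy: every $d$-degenerate graph on $n$ vertices has Ramsey multiplicity constant at least $2^{-O(dn)}$. This is optimal up to the constant in the exponent, and it settles the counting counterpart of Sudakov's conjecture on degenerate graphs. In particular, for every balanced graph, the random coloring minimizes the number of monochromatic copies up to a constant factor in the exponent. For any fixed number of colors, we obtain the bound $2^{-O(dn\log^2 d)}$.

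The proof constructs a random copy of $H$ whose high-degree vertices reveal little about the structure that later receives its low-degree vertices. One of its ingredients is a sparse graph counting lemma with polynomial dependence on the size of the graph being counted.
\end{abstract}

\section{Introduction}

The \emph{Ramsey multiplicity constant} of a graph $H$ measures how many monochromatic copies of $H$ are unavoidable. Given a coloring of the edges of $K_N$ with $\ell$ colors, consider the proportion of labeled copies of $H$ that are monochromatic. The minimum of this proportion over all colorings converges as $N\to\infty$. We denote the limit by $c_\ell(H)$ and write $c(H)=c_2(H)$.

If $H$ has $m$ edges, a random coloring gives $c(H)\le 2^{1-m}$. Goodman~\cite{Goo} showed that equality holds for the triangle. Erd\H{o}s~\cite{Erd} conjectured equality for all cliques, and Burr and Rosta~\cite{BR} for all graphs. These conjectures were refuted by Thomason~\cite{Tho} and Sidorenko~\cite{Sid}, respectively. Fox~\cite{Fox} then showed that the random coloring need not even give the right order for the exponent: there are graphs with $c(H)\le 2^{-\Omega(m\log m)}$. He conjectured that always $c(H)\ge 2^{-m^{1+o(1)}}$, and a proof appears in the recent preprint~\cite{Fold}.

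Fox's examples consist of a small clique and many vertices of low degree, so their densest part is much denser than the whole graph. This suggests measuring $H$ by its \emph{degeneracy}. Recall that $H$ is $d$-degenerate if each of its nonempty subgraphs has a vertex of degree at most $d$. In this paper, we determine how small $c(H)$ can be in terms of the degeneracy and the number of vertices.

\subsection{Ramsey multiplicity of degenerate graphs}

The corresponding question for the Ramsey number $r(H)$ has a long history; see~\cite{CFS}. Burr and Erd\H{o}s~\cite{BE} conjectured that $r(H)=O_d(n)$ for $d$-degenerate graphs on $n$ vertices, and Lee~\cite{Lee} proved this. Sudakov~\cite{Sud} conjectured the optimal form $r(H)\le 2^{O(d)}n$, and Chen and Lin~\cite{CL} recently obtained $r(H)\le 2^{O(d^2)}n$. By averaging, $c(H)\ge r(H)^{-n}$. Thus the bound of Chen and Lin gives $c(H)\ge 2^{-O(d^2n)}n^{-n}$, and Sudakov's conjecture would give $c(H)\ge 2^{-O(dn)}n^{-n}$.

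For graphs of bounded maximum degree, both questions were recently resolved by Dragani\'c and Sudakov~\cite{DS}. Improving on a bound of Fox and Sudakov~\cite{FS}, they proved that $c_\ell(H)\ge \ell^{-8\ell\Delta(H)n}$. Our main theorem removes the restriction on the maximum degree when $\ell=2$.

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $C$ such that every $d$-degenerate graph $H$ on $n$ vertices satisfies
\[c(H)\ge 2^{-Cdn}.\]
\end{theorem}

For $n>d$, there are $d$-degenerate graphs with $n$ vertices and at least $dn/2$ edges. Hence the exponent is optimal up to the value of $C$.

A graph is \emph{balanced} if none of its subgraphs has a larger average degree than the graph itself. A balanced graph with $n$ vertices and $m$ edges has degeneracy at most $2m/n$, whatever its maximum degree. For these graphs, the Burr--Rosta conjecture is therefore correct up to a constant factor in the exponent.

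\begin{corollary}
Every balanced graph $H$ with $m$ edges satisfies $2^{-2Cm}\le c(H)\le 2^{1-m}$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} does not imply Sudakov's conjecture on $r(H)$, and we do not prove that conjecture. We return to this in Section~\ref{sec:concluding}. We have made no attempt to optimize $C$, which is enormous.
\end{remark}

\subsection{More than two colors}

For $\ell\ge3$, the minimum of $c_\ell(H)$ over graphs with $m$ edges is $2^{-\Theta_\ell(m^{3/2})}$; see~\cite{DS}. In terms of degeneracy, additional colors make much less difference.

\begin{theorem}\label{thm:multi}
For every $\ell\ge 2$, there is a constant $C_\ell$ such that for $d\ge 2$, every $d$-degenerate graph $H$ on $n$ vertices satisfies $c_\ell(H)\ge 2^{-C_\ell\,dn\log^2d}$.
\end{theorem}

\subsection{Overview of the proof}

We construct a random monochromatic copy of $H$ that loses $O(d)$ bits of entropy per vertex on average. All but a small fraction of the vertices of $H$ have degree $O(d)$. The method of~\cite{DS} can embed these with the help of a random monochromatic clique $X$ of order $O(d)$, if the remaining graph $H^+$ has already been placed in the common neighborhood of $X$. Three difficulties arise when we try to recurse on $H^+$.
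\begin{enumerate}
\item (Leakage) The images of a few vertices of $H^+$ must not reveal too much about $X$. We place $H^+$ in the common neighborhood of two independent samples and choose one of them afterwards. This halves the information revealed, at every level of the recursion.
\item (Choice of color) The color of $H^+$ is not known in advance, so we need cliques in both colors. We show that if one color lacks them, then the other color has a large \emph{good} set, in which greedy embedding succeeds for all vertices of degree up to about $e^{\sqrt d}$.
\item (Very high degrees) The few vertices of larger degree can afford a polynomial loss of entropy, but they too must reveal little. We embed them in a \emph{spread} system of kernels, using a sparse counting lemma.
\end{enumerate}
The counting lemma is a weighted form of the one of Filmus, Hatami, Hosseini, and Kelman~\cite{FHHK}, and we follow their proof. That proof rests on the positivity argument of Kelley and Meka~\cite{KM} and on the work of Kelley, Lovett, and Meka~\cite{KLM}. A version with polynomial dependence on the size of the graph was first obtained by Beker~\cite{Bek}. To embed in a spread system, we combine the host sets of Chen and Lin~\cite{CL} with Lee's moment analysis of random greedy embedding~\cite{Lee}. We prove all of these ingredients in the form that we need.

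\paragraph{Layout of the paper.} We finish the introduction with notation. Section~\ref{sec:spread} contains the counting lemma and the embedding of very high degree vertices. Section~\ref{sec:mult} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:multi}. Section~\ref{sec:concluding} discusses the limits of the method.

\subsection{Notation and terminology}

Logarithms are natural, and $\log^+x=\max(\log x,0)$. We fix a vertex set $V$ of size $N$. Every color class $G$ is given a loop at each vertex. We write $\Gamma(\cdot)$ for the common neighborhood in $G$, and call a tuple a \emph{clique} if its entries are pairwise adjacent. Let $t_H(G)$ be the probability that a uniformly random map $V(H)\to V$ is a homomorphism. Almost all maps are injective as $N\to\infty$, so it suffices to bound $t_H(G)$ from below for one color class $G$.

By increasing $d$, we may assume that it is a power of two and larger than any given constant. Throughout,
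\[r=4d,\qquad \kappa=162,\qquad \Delta=2^{\kappa+2}d,\qquad M=16\Delta,\qquad C_1=750\cdot2^{\kappa+2}+1,\qquad \beta=81C_1 .\]
The graph $H$ is always $d$-degenerate with $n\ge0$ vertices. We order its vertices so that each has at most $d$ earlier neighbors, called its \emph{parents}. The subgraph $H^+$ is induced by the vertices of degree more than $\Delta$. It has at most $2dn/\Delta=2^{-\kappa-1}n$ vertices.

\paragraph{Entropy.} We write $\Ent$, $I$ and $\KL$ for entropy, mutual information and relative entropy. The \emph{deficiency} of a random $X\in V^k$ given $Y$ is $\Def(X\mid Y)=k\log N-\Ent(X\mid Y)$. It satisfies the chain rule, it can only increase under conditioning, and $I(X;Z\mid Y)\le\Def(X\mid Y,Z)$. If $\phi$ is a random homomorphism from $H$ to $G$, then $t_H(G)\ge e^{-\Def(\phi)}$. The restriction of $\phi$ to $S$ is denoted by $\phi_S$.

\begin{definition}[Environments and leakage]
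An \emph{environment} is a finite probability space $(\Omega,\pi)$ with a set $U(\omega)\subseteq V$ for each $\omega\in\Omega$. A \emph{random copy} of $H$ in color $G$ is a pair of jointly distributed random variables $(\omega,\phi)$ such that, with probability one, $U(\omega)\neq\emptyset$ and $\phi$ is a homomorphism from $H$ to $G[U(\omega)]$. The law of $\omega$ need not be $\pi$. For $S\subseteq V(H)$, let
\[\Leak(S)=\Ex\log\frac{\Pr[\omega\mid\phi_S]}{\pi(\omega)}=\KL(\omega\,\|\,\pi)+I(\omega;\phi_S).\]
The copy is \emph{$s$-discreet} if $\Leak(S)\le\beta s(|S|+\Delta)$ whenever $|S|\le\Delta$.
\end{definition}

The \emph{$K_k$-density} of an environment in $G$ is the probability that a uniformly random element of $V^k$ is a clique of $G[U(\omega)]$, where $\omega\sim\pi$.

\section{Counting and embedding in spread systems}\label{sec:spread}

In this section, $L\ge r^2$ is an integer, and
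\[\delta=L^{-16},\qquad \xi=e^{-L^{22}},\qquad p=2L^4,\qquad \tfrac1p+\tfrac1q=1.\]

\begin{definition}[Spread systems]
A \emph{system} consists of finite probability spaces $(V_c,\nu_c)$ for $c\in[r]$ and kernels $W\colon V_c\times V_{c'}\to[0,e^L]$ for $c\ne c'$, with $W(x,y)=W(y,x)$. It is \emph{spread} if for all $c\neq c'$, $f\colon V_c\to[0,1]$ and $g\colon V_{c'}\to[0,1]$,
\[\Ex W(x,y)f(x)g(y)\le(1+\delta)\Ex f\cdot\Ex g+\xi .\]
It is \emph{full} if each of its kernels has mean at least $1-\delta$.
\end{definition}

A \emph{typed graph} is a simple graph $F$ in which each vertex $v$ has a type $c(v)\in[r]$, and adjacent vertices have different types. For independent $x_v\sim\nu_{c(v)}$ and a function $h$ of these variables, let
\[t(F;h)=\Ex\Big[h\prod_{uv\in E(F)}W(x_u,x_v)\Big],\qquad t(F)=t(F;1).\]

\begin{theorem}[Counting lemma]\label{thm:count}
In a full spread system, every typed graph $F$ with at most $L^3$ edges satisfies $\frac12\le t(F)\le2$.
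\end{theorem}

We use this to prove the following embedding theorem. The entropy it loses is polynomial in $L$, but its leakage is only linear in $L$.

\begin{theorem}[Embedding with small leakage]\label{thm:top}
Suppose that an environment has $K_r$-density at least $e^{-L}$ in $G$. Then there are a random copy $(\omega,\psi)$ of $H$ in color $G$ and a probability measure $\mu$ on $V$ with the following properties.
\begin{itemize}
\item[(i)] If $|S|\le\Delta$ and $E\subseteq\Omega\times V^S$, then $\Pr[(\omega,\psi_S)\in E]\le e^{C_1L}\,(\pi\times\mu^S)(E)^{1/4}$. Moreover, $\Leak(S)\le4C_1L+4$.
\item[(ii)] If $A\subseteq V(H)$ is a random set determined by $(\omega,\psi)$, then
\[\Ent(A,\psi_A)\ge\Ex|A|\cdot\log N-L^\kappa\sqrt{n\Ex|A|}.\]
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:count}}

\begin{lemma}[Upper bound]\label{lem:upper}
Consider a spread system. Let $F$ be a typed graph with $k\le6L^{20}$ edges, and let $F'$ be a spanning subgraph. Let $h$ take values in $[0,1]$ and depend only on one vertex, or only on the two ends of one edge of $F'$. Then
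\[t(F;h)\le(1+\delta)^k\big(t(F';h)+\sqrt\xi\big).\]
In particular, $t(F)\le2$ if $k\le L^8$.
\end{lemma}
\begin{proof}
Take $uv\in E(F)\setminus E(F')$ and fix all variables except $x_u$ and $x_v$. The product of $h$ and the other edge weights has the form $e^{kL}f(x_u)g(x_v)$, where $f$ and $g$ take values in $[0,1]$. Hence $t(F;h)\le(1+\delta)t(F-uv;h)+\xi e^{kL}$. We iterate this and use $k\xi e^{kL}\le\sqrt\xi$.
\end{proof}

For kernels $a$ and $b$, write $(a\circ b)(x,x')=\Ex_y a(x,y)b(x',y)$. For every positive integer $j$,
\begin{equation}\label{eq:grid}
\Ex(a\circ b)^j=\Ex_{y_1,\dots,y_j}\Big[\Ex_x\prod_i a(x,y_i)\Big]\Big[\Ex_{x'}\prod_i b(x',y_i)\Big].
\end{equation}
Thus all moments of $a\circ a$ are nonnegative. Since $p$ is even, Cauchy--Schwarz also gives $\|a\circ b\|_p^2\le\|a\circ a\|_p\|b\circ b\|_p$.

\begin{lemma}[Positivity]\label{lem:pos}
Let $0<\eps\le1/L$ and $P=(p+1)/\eps^2$. Let $a\ge0$ be a kernel with $\|a\circ a\|_P\le1+4\eps^2$. Put $B=\{x:\Ex_ya(x,y)\ge1-\eps\}$ and $J(x,y)=\1_B(x)(a(x,y)-1)$. Then $\|J\circ J\|_p\le4\eps$.
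\end{lemma}
\begin{proof}
Write $K=a\circ a$, $u=J\circ J$ and $j=p+1$. We have $u\le K-1+2\eps$ on $B\times B$, and $u=0$ elsewhere. So the positive part $u_+$ is at most $3\eps$ where $K\le1+\eps$, and at most $K$ everywhere. Therefore
\[\Ex u_+^j\le(3\eps)^j+(1+\eps)^{j-P}\Ex K^P\le(3\eps)^j+e^{-j/(2\eps)}e^{4j}\le2(3\eps)^j.\]
Since $j$ is odd and $\Ex u^j\ge0$, we get $\Ex|u|^j\le2\Ex u_+^j\le(4\eps)^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The upper bound is part of Lemma~\ref{lem:upper}. For the lower bound, it suffices to prove that $t(F)\ge t(F-uv)-20L^{-4}$ for every such $F$ and every edge $uv$.

Apply Lemma~\ref{lem:pos} with $\eps=L^{-8}$ to the kernel $W$ on $V_{c(u)}\times V_{c(v)}$. Its hypothesis follows from Lemma~\ref{lem:upper} for the graph $K_{2,P}$. Let $B$ and $J$ be as in Lemma~\ref{lem:pos}, and let $b=1-\nu_{c(u)}(B)$. Since the system is full and spread,
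\[1-\delta\le(1+\delta)(1-b)+\xi+(1-\eps)b,\]
so $b\le3\eps$. By Lemma~\ref{lem:upper}, the tuples with $x_u\notin B$ contribute at most $7\eps$ to $t(F-uv)$. It follows that
\[t(F)\ge t(F;\1_B(x_u))\ge t(F-uv)-7\eps-|\Ex\Phi\Psi|,\]
where $\Phi$ is the product of the weights of the edges that avoid $v$, and
\[\Psi=\Ex_{x_v}J(x_u,x_v)\prod_{wv\in E(F),\,w\ne u}W(x_w,x_v).\]
We have $\|\Phi\|_q\le\|\Phi\|_\infty^{1/p}(\Ex\Phi)^{1/q}\le4$. Expanding $\Psi^p$ as in~\eqref{eq:grid} and applying Cauchy--Schwarz gives
\[\Ex\Psi^p\le\|J\circ J\|_p^{p/2}\,t(F^*)^{1/2}.\]
Here $F^*$ is the complete bipartite graph between $p$ copies of $v$ and two copies of each neighbor $w\neq u$ of $v$. It has at most $4L^7$ edges, so $t(F^*)\le2$ and $\|\Psi\|_p\le3\sqrt\eps$. By H\"older's inequality, the total error is at most $7\eps+12\sqrt\eps\le20L^{-4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:top}}

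We first find full spread systems for many $\omega$, on sets $V_c$ that do not depend on $\omega$. Put $\eta=L^{-160}$.

\begin{lemma}[Finding spread systems]\label{lem:box}
Under the hypothesis of Theorem~\ref{thm:top}, there are sets $V_1,\dots,V_r\subseteq V$ of size at least $e^{-L/\eta}N$, with uniform measures $\mu_c$, kernels $W$ supported on $G$, and a probability measure $\pi^*\le2e^{2L}\pi$, such that the following holds. For each $\omega$ in the support of $\pi^*$, there are probability measures $\nu_c=a_c\mu_c$ supported on $U(\omega)$, with $a_c\le e^{2L}$, that form a full spread system with $W$ and satisfy
\begin{equation}\label{eq:info}
\sum_c\Ex_{\nu_c}\log^+a_c\le3L,\qquad\sum_{c<c'}\Ex_{\nu_c\times\nu_{c'}}W\log^+W\le12L.
\end{equation}
\end{lemma}
\begin{proof}
For nonempty sets $V_1,\dots,V_r$, let $\tau(\omega)$ be the proportion of tuples in $V_1\times\dots\times V_r$ that are cliques of $G[U(\omega)]$. Choose the sets to maximize
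\[\|\tau\|\cdot\prod_c(|V_c|/N)^\eta,\]
where $\|\cdot\|$ is the norm of $L^2(\pi)$. The maximum is at least $e^{-L}$, so $\|\tau\|\ge e^{-L}$ and $|V_c|\ge e^{-L/\eta}N$.

Let $\pi'=\tau^2\pi/\|\tau\|^2\le e^{2L}\pi$. Sample $\omega\sim\pi'$ and then a uniformly random clique of $G[U(\omega)]$ in $\prod_cV_c$. Let $\Theta$ be the density of this clique with respect to $\prod_c\mu_c$. Then $\Theta\le\Ex_\pi\tau/\|\tau\|^2\le e^L$. We take the kernels $W$ to be the two-dimensional marginals of $\Theta$, and $a_c(\cdot,\omega)$ to be the density of the $c$-th vertex given $\omega$. Note that $a_c\le1/\tau$. Unmarked averages below are with respect to the measures $\mu_c$ and $\pi'$.

\medskip\noindent\textbf{Consequences of maximality.}
Replace $V_c$ and $V_{c'}$ by subsets $S$ and $S'$ of relative densities $\alpha$ and $\alpha'$, and let $\tau'$ be the new function. By maximality, $\|\tau'\|\le(\alpha\alpha')^{-\eta}\|\tau\|$. Hence
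\[\Ex W\1_S\1_{S'}=\alpha\alpha'\langle\tau,\tau'\rangle/\|\tau\|^2\le(\alpha\alpha')^{1-\eta}.\]
Similarly, let $K=a_c\circ a_c$ and $S,S'\subseteq V_c$, and let $\tau^S$ be obtained by replacing $V_c$ with $S$. Then $\Ex K\1_S\1_{S'}=\alpha\alpha'\langle\tau^S,\tau^{S'}\rangle/\|\tau\|^2\le(\alpha\alpha')^{1-\eta}$. By concavity,
\begin{equation}\label{eq:soft}
\Ex W\Phi\le(\Ex\Phi)^{1-\eta}\qquad\text{and}\qquad\Ex K\Phi\le(\Ex\Phi)^{1-\eta}
\end{equation}
whenever $\Phi$ is an average of products $f(x)g(x')$ with $f$ and $g$ taking values in $[0,1]$.

\medskip\noindent\textbf{Averaging over the environment.}
Put $\eps=L^{-36}$ and $P=(p+1)/\eps^2$. All powers of $e^{-2L}K$ are admissible in~\eqref{eq:soft}. Since $\Ex K^j\ge(\Ex K)^j=1$, this gives $\Ex K^{j+1}\le e^{2Lj\eta}\Ex K^j$. Thus $\|K\|_P\le e^{L\eta P}\le1+4\eps^2$.

Next, $\Ex_\omega a_c(x,\omega)=\Ex_{x'}W(x,x')$. If this is less than $1-\eps$ on a set of measure $b$, then~\eqref{eq:soft} gives $1\le(1-b)^{1-\eta}+(1-\eps)b\le1-(\eps-\eta)b$, so $b=0$. Lemma~\ref{lem:pos} therefore shows that $J_c=a_c-1$ satisfies $\|J_c\circ J_c\|_p\le4\eps$. Expanding $(1+J_c)\circ(1+J_{c'})$ and using the inequality after~\eqref{eq:grid}, we obtain $\|a_c\circ a_{c'}-1\|_p\le4\eps+4\sqrt\eps\le5L^{-18}$. Since $\|W\|_q\le2$, every $h\colon V_c\times V_{c'}\to[0,1]$ satisfies
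\begin{equation}\label{eq:transfer}
\big|\Ex_\omega\Ex_{\nu_c\times\nu_{c'}}Wh-\Ex Wh\big|\le10L^{-18}.
\end{equation}

\medskip\noindent\textbf{Discarding bad values of $\omega$.}
First, $\tau\ge e^{-2L}$ except with $\pi'$-probability at most $e^{-2L}$. Fix such an $\omega$, and write $z=\Ex_{\nu_c}f\cdot\Ex_{\nu_{c'}}g$. Then~\eqref{eq:soft} gives $\Ex_{\nu_c\times\nu_{c'}}Wfg\le e^{4L\eta}z^{1-\eta}$. This is at most $(1+\delta)z$ if $z\ge\xi^2$, and at most $\xi$ otherwise. So the system is spread. The same calculation shows that it is spread with $\mu_c$ in place of $\nu_c$. By subadditivity of entropy, $\sum_c\Ex_{\mu_c}a_c\log a_c\le\log(1/\tau)\le2L$. As $x\log^+x\le x\log x+1$, the first inequality of~\eqref{eq:info} follows.

Second, the mean $w(\omega)=\Ex_{\nu_c\times\nu_{c'}}W$ is at most $\tau^{-2\eta}$ by~\eqref{eq:soft}. We have $\Ex\tau^{-2\eta}\le(\Ex\tau^{-2})^\eta\le e^{2L\eta}$. By~\eqref{eq:transfer}, the nonnegative variable $\tau^{-2\eta}-w$ has expectation at most $11L^{-18}$. Markov's inequality and a union bound over at most $L$ pairs show that the system is full except with probability at most $11/L$.

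Third, Jensen's inequality and Lemma~\ref{lem:upper} for the measures $\mu_c$ give
\[\Ex\Big[\Theta\log\frac{\prod_{c<c'}W}{\Theta}\Big]\le\log\Ex\prod_{c<c'}W\le\log2 .\]
Hence $\sum_{c<c'}\Ex W\log W\le L+1$. By~\eqref{eq:transfer} with $h=L^{-1}\log^+W$, the second sum in~\eqref{eq:info} has expectation at most $L+1+r^2/2+1\le3L$. It is therefore at most $12L$ with probability at least $3/4$.

All the requirements hold with probability at least $1/2$, and we let $\pi^*$ be $\pi'$ conditioned on this event.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Apply Lemma~\ref{lem:box}, let $\mu=\frac1r\sum_c\mu_c$, and sample $\omega\sim\pi^*$. We fix $\omega$ until the end of the proof of~(i). A \emph{point} is an element of the disjoint union of the sets $V_c$, so every point has a type. Let $\nu=\sum_c\nu_c$, a measure of total mass $r$ on the points. Put $T=8\Delta$ and $\lambda=1000L/r\ge1000r$. All typed graphs below have $O(d^4)\le L^3$ edges.

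\medskip\noindent\textbf{Stage 1: Anchors.}
Let $F_0$ be the complete $r$-partite graph with $T$ vertices of each type. Choose \emph{anchors} $X=(X_{c,i})_{c\in[r],i\in[T]}$ with law proportional to $\prod_{E(F_0)}W\cdot\prod\nu_c$. For $x\in V_c$, define
\[g(x)=\prod_{c'\ne c}\prod_iW(x,X_{c',i}),\qquad\operatorname{load}(x)=\log^+a_c(x)+\frac1T\sum_{c'\ne c}\sum_i\log^+W(x,X_{c',i}).\]
We have $t(F_0)\ge1/2$. Apply Lemma~\ref{lem:upper} with $h=(2L)^{-1}\log^+a_c$ and with $h=L^{-1}\log^+W$. Together with~\eqref{eq:info}, this gives
\[\Ex\frac1T\sum_{c,i}\operatorname{load}(X_{c,i})\le4(3L+24L)+1\le110L.\]
We condition on this sum being at most $220L$. From now on, the law of $X$ is at most $4\prod_{E(F_0)}W\cdot\prod\nu_c$. Call a point \emph{light} if its load is at most $\lambda$. At least three quarters of the anchors are light.

\medskip\noindent\textbf{Stage 2: The random embedding.}
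Let $Z$ be a tuple of at most $d$ points, and let $c$ be a type that does not occur in $Z$. Define
\[Y_{c,Z}=\Big\{x\in V_c:\ x\text{ is light and }\prod_{z\in Z}W(z,x)\le e^\lambda\Big\},\qquad m_{c,Z}=\int_{Y_{c,Z}}g(x)\prod_{z\in Z}W(z,x)\,d\nu_c(x).\]
Neither depends on the anchors of type $c$. Let $c(Z)$ be the first such type for which at least $T/4$ anchors lie in $Y_{c,Z}$, and put $R(Z)=\max(1,e^\lambda/m_{c(Z),Z})$. If there is no such type, put $R(Z)=1$.

If all points of $Z$ are light, then $c(Z)$ exists. Indeed, at most a quarter of the anchors are not light, and at most a quarter share a type with a point of $Z$. The sum of $\sum_{z\in Z}\log^+W(z,x)$ over the remaining anchors $x$ is at most $dT\lambda$, so at most $dT=rT/4$ of them have $\prod_zW(z,x)>e^\lambda$.

We map the vertices of $H$ to points, in order. Suppose that the parents of $v$ have been mapped to $Z$, and let $c=c(Z)$. Choose $x_v\in Y_{c,Z}$ with law
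\[\frac{g(x)\prod_{z\in Z}W(z,x)}{m_{c,Z}}\,\nu_c(x).\]
Inductively, all chosen points are light and have $g>0$. The anchors in $Y_{c,Z}$ therefore have positive weight, and $m_{c,Z}>0$. Forgetting the types yields a homomorphism $\psi$ from $H$ to $G[U(\omega)]$.

Write $R_v=R(Z)$. This variable is determined before $x_v$ is chosen, and the conditional law of $x_v$ is at most $R_v\,g\,\nu$. For $S\subseteq V(H)$ and a function $f(X,x_S)\ge0$, let
\[\mathcal I(f)=\Ex_X\int f(X,z)\prod_{v\in S}g(z_v)\,d\nu^S(z).\]
Integrating out the vertices of $S$ from last to first gives $\Ex[f\prod_{v\in S}R_v^{-1}]\le\mathcal I(f)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:lee}
\Ex f\le\mathcal I(f^2)^{1/2}\Big(\Ex\prod_{v\in S}R_v\Big)^{1/2}.
\end{equation}

\medskip\noindent\textbf{Stage 3: Moments.}
We claim that $\mathcal I(R^{2\Delta})\le e^{4\lambda\Delta}$ when $|S|\le d$. Fix the types of $Z$, a further type $c$, and a set $Q\subseteq[T]$ of size $T/4=2\Delta$. In the product $\prod_{E(F_0)}W\cdot\prod_{z\in Z}g(z)$, the factors that involve $X_{c,i}$ are exactly $g(X_{c,i})\prod_zW(z,X_{c,i})$. Integrating $X_{c,i}$ over $Y_{c,Z}$ for each $i\in Q$ thus produces $m_{c,Z}^{2\Delta}$, which cancels the factor $m_{c,Z}^{-2\Delta}$. What remains is at most $t(F)\le2$ for a typed graph $F$. Summing over all the choices, and treating the case $R=1$ by the same upper bound, gives
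\[\mathcal I(R^{2\Delta})\le8r^d+8r^{d+1}2^Te^{2\lambda\Delta}\le e^{4\lambda\Delta}.\]

It follows by induction along the order that
\begin{equation}\label{eq:moment}
\Ex R_v^\Delta\le e^{4\lambda\Delta}\qquad\text{for all }v.
\end{equation}
Indeed, apply~\eqref{eq:lee} with $f=R^\Delta$ and $S$ the set of parents of $v$. H\"older's inequality and the induction hypothesis bound $\Ex\prod_{u\in S}R_u$ by $e^{4\lambda\Delta}$.

\medskip\noindent\textbf{Part (i).}
Let $|S|\le\Delta$, and let $E_\omega\subseteq V^S$ be the section of $E$ at $\omega$. Let $E'$ consist of the tuples of points that lie over $E_\omega$ and have $a_c\le e^\lambda$ in every coordinate. Then $\nu^S(E')\le(re^\lambda)^\Delta\mu^S(E_\omega)$. Counting typed graphs that consist of $S$ and two copies of $F_0$ gives
\[\int\Big(\Ex_X\prod_{v\in S}g(z_v)\Big)^2d\nu^S(z)\le32r^\Delta,\]
so $\mathcal I(\1_{E'})^2\le32r^\Delta\nu^S(E')$. By~\eqref{eq:lee} and~\eqref{eq:moment},
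\[\Pr[\psi_S\in E_\omega\mid\omega]\le e^{2\lambda\Delta}\big(32r^{2\Delta}e^{\lambda\Delta}\mu^S(E_\omega)\big)^{1/4}\le e^{3\lambda\Delta}\mu^S(E_\omega)^{1/4}.\]
We now average over $\pi^*\le2e^{2L}\pi$ using Jensen's inequality. Since $3\lambda\Delta+L=C_1L$, the first assertion follows.

Let $f$ be the density of $(\omega,\psi_S)$ with respect to $\pi\times\mu^S$. Taking $E=\{f>e^y\}$ gives $\Pr[\log f>y]\le e^{C_1L-y/4}$. Hence $\Leak(S)\le\Ex\log f\le4C_1L+4$.

\medskip\noindent\textbf{Part (ii).}
Given $\omega$, $X$ and the earlier choices, $\psi(v)$ takes each value with probability at most $R'_v/N$, where $R'_v=R_ve^{rTL+2L+L/\eta}$. By~\eqref{eq:moment}, $\Ex R_v\le e^{4\lambda}$. Hence $\|\log R_v\|_2\le4\lambda+2$ and $\|\log R'_v\|_2\le L^\kappa$. For a fixed set $A_0$ and $z\in V^{A_0}$, integrating from last to first gives
\[\Ex\Big[\1_{\psi_{A_0}=z}\prod_{v\in A_0}\frac1{R'_v}\Big]\le N^{-|A_0|}.\]
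Restrict this to the event $\mathcal E=\{A=A_0,\ \psi_A=z\}$ and apply Jensen's inequality. We get
\[-\log\Pr[\mathcal E]\ge|A_0|\log N-\Ex\Big[\sum_{v\in A}\log R'_v\;\Big|\;\mathcal E\Big].\]
Finally, we average over $\mathcal E$ and use $\Ex\sum_{v\in A}\log R'_v\le L^\kappa\sum_v\Pr[v\in A]^{1/2}\le L^\kappa\sqrt{n\Ex|A|}$.
\end{proof}

\section{Multiplicity bounds for degenerate graphs}\label{sec:mult}

\subsection{Adding the vertices of low degree}

A \emph{doubling} of an environment $(\Omega,\pi,U)$ is an environment $(\tilde\Omega,\tilde\pi,\tilde U)$ with points of the form $\tilde\omega=(\omega_1,\omega_2,\zeta)$, such that $(\omega_1,\omega_2)$ has law $\pi\times\pi$ under $\tilde\pi$, and
\[\tilde U(\tilde\omega)\subseteq U_{12}:=U(\omega_1)\cap U(\omega_2).\]

\begin{lemma}[Halving the leakage]\label{lem:halve}
Let $\tilde\omega\in\tilde\Omega$ and $\phi$ be jointly distributed, where $U_{12}\ne\emptyset$ and $\phi$ is a homomorphism from $H$ to $G[U_{12}]$. Suppose that their leakage relative to $\tilde\pi$ is at most $2\beta s(|S|+\Delta)$ whenever $|S|\le\Delta$. If $\iota\in\{1,2\}$ is uniform and independent, then $(\omega_\iota,\phi)$ is an $s$-discreet copy of $H$ in the original environment.
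\end{lemma}
\begin{proof}
Condition on $\phi_S$. Since $\pi\times\pi$ is a product measure and relative entropy is convex,
\[\KL(\tilde\omega\,\|\,\tilde\pi)\ge\KL(\omega_1\,\|\,\pi)+\KL(\omega_2\,\|\,\pi)\ge2\KL(\omega_\iota\,\|\,\pi).\qedhere\]
\end{proof}

The next lemma uses the embedding in rounds of Dragani\'c and Sudakov~\cite{DS}. We choose the rounds at random and analyze the process by entropy.

\begin{lemma}[Adding a layer]\label{lem:layer}
Let $X\colon\tilde\Omega\to V^M$ be a function on a doubling. Suppose that whenever $\tilde U(\tilde\omega)\ne\emptyset$, the tuple $X(\tilde\omega)$ is a clique of $G[U_{12}]$, the set $\tilde U(\tilde\omega)$ lies in its common neighborhood, and
\begin{equation}\label{eq:atoms}
\tilde\pi\big(X=X(\tilde\omega)\mid\omega_1,\omega_2\big)\le(e^{2s}/N)^M.
\end{equation}
If $H^+$ has a $2s$-discreet copy $(\tilde\omega,\phi^+)$ in color $G$ in the doubling, then $H$ has an $s$-discreet copy $(\omega,\phi)$ in color $G$ in the original environment, with $\Def(\phi)\le\Def(\phi^+)+2\beta sn$.
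\end{lemma}
\begin{proof}
Given $A\subseteq V(H)\setminus V(H^+)$ and a proper coloring $f\colon A\to[M]$ of $H[A]$, we extend $\phi^+$ to $A$ in rounds $i=M,M-1,\dots,1$. For a vertex $w$, let $Y_i(w)$ be the set of vertices of $U_{12}$ adjacent to $X_1,\dots,X_{i-1}$ and to the images of all neighbors of $w$ embedded before round $i$. In round $i$, each $w$ with $f(w)=i$ is mapped independently to a uniform element of $Y_i(w)$. Every image chosen before round $i$ is adjacent to $X_i$, so $X_i\in Y_i(w)$. The \emph{cost} of $w$ is $\log(N/|Y_{f(w)}(w)|)\ge0$.

We claim that if $f$ is a uniformly random proper coloring, independent of $(\tilde\omega,\phi^+)$, then every $w\in A$ has expected cost at most $2\beta s$. We use induction on $|A|$. Let $f'$ be the restriction of $f$ to $A\setminus\{w\}$. Every proper coloring of $A\setminus\{w\}$ has between $M-\Delta$ and $M$ extensions. Hence the law of $f'$ is at most twice the uniform law, and given $f'$, each value of $f(w)$ has probability at most $2/M$.

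Run the process on $A\setminus\{w\}$ with the coloring $f'$. It agrees with the process on $A$ before round $f(w)$. Let $Z$ list the images of the neighbors of $w$ in $A$, and let $S$ be the set of its neighbors in $H^+$. Write $\mathcal F=(\omega_1,\omega_2,f',\phi^+_S)$. The set $Y_i(w)$ contains $X_i$ and is determined by $\mathcal F,Z,X_1,\dots,X_{i-1}$. So the expected cost of $w$ is at most
\[\frac2M\sum_{i=1}^M\Ex\log\frac N{|Y_i(w)|}\le\frac2M\Def(X\mid\mathcal F,Z)\le\frac2M\big(\Def(X\mid\mathcal F)+\Def(Z\mid\mathcal F,X)\big).\]
By~\eqref{eq:atoms} and the chain rule for relative entropy,
\[\Def(X\mid\mathcal F)\le2sM+\Leak(S)\le2sM+4\beta s\Delta.\]
The term $\Def(Z\mid\mathcal F,X)$ is at most the total expected cost of at most $\Delta$ vertices under $f'$. By induction, this is at most $\Delta\cdot2\cdot2\beta s$. The expected cost of $w$ is therefore at most $4s+\beta s\le2\beta s$, as claimed.

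Take $A=V(H)\setminus V(H^+)$, and let $\phi$ be the resulting homomorphism. By the claim, $\Def(\phi_{A'}\mid\tilde\omega,\phi^+)\le2\beta s|A'|$ for every $A'\subseteq A$. This gives the bound on $\Def(\phi)$. It also shows that for $|S|\le\Delta$, the leakage of $\phi_S$ relative to $\tilde\pi$ is at most $2\beta s(|S\setminus A|+\Delta)+2\beta s|S\cap A|$. Lemma~\ref{lem:halve} completes the proof.
\end{proof}

\subsection{Cliques in both colors, or a good set}

In this subsection, there are two colors, red and blue. Put $C_2=80C_1+4$, and let $D$ be the smallest multiple of $M$ with $\sqrt{24D/M}\ge8\log C_2$. Thus $D=O(d)$. For $1\le h\le M$ and $0\le i\le D$, define
\[\rho_h=\sqrt{24D/h},\qquad\gamma_h=\frac{12}{h\rho_h},\qquad x_{h,i}=he^{-\rho_h/2}(1+\gamma_h)^i,\qquad\sigma_h=h+\sqrt d.\]
We have $\rho_h\ge8\log C_2\ge12$, $\gamma_h\le1$ and $\gamma_hD=\rho_h/2$. Consequently,
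\begin{equation}\label{eq:thresholds}
x_{h,D}\le h\qquad\text{and}\qquad\frac{x_{h,D-d}}{x_{h,r}}=(1+\gamma_h)^{D-5d}\ge e^{\rho_h/8}\ge C_2.
\end{equation}

\begin{definition}[Good sets]
A nonempty set $U$ is \emph{$h$-good} in color $G$ if the following holds for all $0\le i<D$ and all $S\subseteq U$ with $|S|\ge e^{-x_{h,i}}|U|$. At most $e^{-2\sigma_h}|U|$ vertices $z\in U$ satisfy
\[|\Gamma(z)\cap S|<e^{-x_{h,i+1}}|U|.\]
We call these vertices \emph{exceptional} for $(S,i)$. A set is \emph{good} if it is $h$-good for some $h\le M$.
\end{definition}

This is a variant of the density condition used for greedy embedding by Graham, R\"odl, and Ruci\'nski~\cite{GRR}. The loss permitted in one step is proportional to the loss accumulated so far.

A random set $Q$ is \emph{$\theta$-diffuse} if $\Pr[A\subseteq Q]\le\theta^{|A|}$ for all sets $A$. Let $\Gamma^*(Q)$ be the set of vertices outside $Q$ that are joined in blue to all of $Q$. Put $y_k=50\sqrt{Dk}$. The next lemma builds a clique by passing to neighborhoods, as in the argument of Erd\H{o}s and Szekeres~\cite{ES}, but adds several vertices at a time.

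\begin{lemma}\label{lem:book}
Let $k\le M$ be a power of two. Suppose that a nonempty set $U$ has no subset of size at least $e^{-y_k}|U|$ that is good in red. Then $U$ contains an $(e^{y_k}/|U|)$-diffuse random blue clique $Q$ with $k$ distinct vertices. If $k\ge2$, we can also ensure that always $|\Gamma^*(Q)\cap U|\ge e^{-y_k}|U|$.
\end{lemma}
\begin{proof}
For $k=1$, take a uniformly random vertex. Let $k=2h$, assume the result for $h$, and omit the subscript $h$ from $\rho,\gamma,\sigma$ and $x_{h,i}$. Note that
\begin{equation}\label{eq:budget}
y_h+2\sigma+3h\rho+\log(2h)\le y_h+20\sqrt{Dh}\le y_{2h}.
\end{equation}
Starting from $Q=\emptyset$, we enlarge $Q$ in rounds, so that $P=\Gamma^*(Q)\cap U$ always satisfies $|P|\ge e^{-\rho|Q|}|U|$.

Suppose that $|Q|<2h$. Then $P$ is not $h$-good in red. So there are $i<D$ and $S\subseteq P$ with $|S|\ge e^{-x_i}|P|$, such that the set $B\subseteq P$ of exceptional vertices has size more than $e^{-2\sigma-2h\rho}|U|$. Since $\gamma x_i\le\gamma h\le1$, every $z\in B$ satisfies
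\[|\Gamma^*(z)\cap S|\ge(1-e^{-\gamma x_i})|S|\ge\tfrac12\gamma x_i|S|.\]
By~\eqref{eq:budget}, the induction hypothesis applies to $B$. Sample an $(e^{y_h}/|B|)$-diffuse blue clique $Q^*\subseteq B$ with $h$ vertices.

We claim that some nonempty $Q'\subseteq Q^*$ has $|\Gamma^*(Q')\cap P|\ge e^{-\rho|Q'|}|P|$. Suppose not, and put $b(y)=|\Gamma^*(y)\cap Q^*|$. Expanding over the subsets of $Q^*$ gives
\[\Ex_{y\in P}\,(1+e^{\rho/2})^{b(y)}\le(1+e^{-\rho/2})^h\le e^{x_0}.\]
On the other hand, the mean of $b$ on $S$ is at least $\gamma x_ih/2$. By Jensen's inequality, the left-hand side is at least $e^{-x_i}e^{\gamma x_ih\rho/4}=e^{2x_i}>e^{x_0}$. This contradiction proves the claim, and we add $Q'$ to $Q$.

After at most $2h$ rounds, we have $2h\le|Q|<3h$ and $|P|\ge e^{-3h\rho}|U|$. Given the earlier rounds, the set added in each round is $\theta$-diffuse, where $\theta=e^{y_h+2\sigma+2h\rho}/|U|$. Summing over the ways to assign the elements of a set to rounds shows that $Q$ is $2h\theta$-diffuse. We keep $2h$ of its vertices, and~\eqref{eq:budget} gives the required bounds.
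\end{proof}

\begin{corollary}\label{cor:dich}
Every nonempty $U\subseteq V$ satisfies one of the following.
\begin{itemize}
\item[(i)] $U$ has a subset of size at least $e^{-2y_M}|U|$ that is good in one of the two colors.
\item[(ii)] There is a random pair consisting of a blue clique and a red clique in $U^M$. Each of them takes any given value with probability at most $(e^{2y_M}/|U|)^M$. At least $e^{-2y_M}|U|$ vertices of $U$ are always joined in blue to the first and in red to the second.
\end{itemize}
\end{corollary}
\begin{proof}
If (i) fails, apply Lemma~\ref{lem:book} to $U$ with $k=M$. Then apply it to $\Gamma^*(Q)\cap U$ with the colors exchanged.
\end{proof}

We fix an integer constant $C_0$ with $C_0d\ge2y_M+M+d+2$.

\subsection{Embedding into good sets}

\begin{lemma}\label{lem:good}
Let $s\ge C_0d$ be an integer. Consider an environment in which $U(\omega)\ne\emptyset$ with probability at least $e^{-s}$, and every nonempty $U(\omega)$ is good in color $G$ and has size at least $e^{-s}N$. Then $H$ has an $s$-discreet copy in color $G$ with $\Def(\phi)\le4d(s/d)^\kappa n$.
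\end{lemma}
\begin{proof}
For each nonempty $U=U(\omega)$, fix $h$ such that $U$ is $h$-good, and omit the subscript $h$. Note that $x_i\le\sigma$ for all $i$, and $\frac12e^{-\sigma}|U|\ge e^{-2s}N$.

\medskip\noindent\textbf{Stage 1: A preliminary copy.}
Enlarge $\omega$ to $\hat\omega=(\omega,w_1,\dots,w_k)$, where $k=\lceil ds/x_r\rceil$ and the $w_j$ are independent uniform elements of $U$. Let $\hat\pi$ be the resulting measure, and let $\hat U=U\cap\Gamma(w_1,\dots,w_k)$. If $U$ is empty, we take $k=0$ and $\hat U=\emptyset$.

We can build a clique $(z_1,\dots,z_r)$ by choosing each $z_{i+1}$ in $S_i=U\cap\Gamma(z_1,\dots,z_i)$ so that it is not exceptional for $(S_i,i)$. There are at least $(e^{-\sigma}-e^{-2\sigma})|U|\ge e^{-2s}N$ choices at each step, and $|S_r|\ge e^{-x_r}|U|$. Such a clique lies in $\hat U$ with probability at least $e^{-x_rk}\ge e^{-2ds}$. Hence the enlarged environment has $K_r$-density at least $e^{-s-2sr-2ds}\ge e^{-L}$, where $L=20ds$. Let $(\hat\omega,\psi)$ and $\mu$ be given by Theorem~\ref{thm:top}.

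Call a set $S\subseteq V(H)$ with $|S|\le2d$ \emph{bad} if $|U\cap\Gamma(\psi_S)|<e^{-x_{D-d}}|U|$. The vertices $w_j$ always lie in $U\cap\Gamma(\psi_S)$. Under $\hat\pi\times\mu^S$, the probability that they do so and $S$ is bad is at most $e^{-x_{D-d}k}\le e^{-C_2ds}$, by~\eqref{eq:thresholds}. Theorem~\ref{thm:top}(i) gives
\[\Pr[S\text{ is bad}]\le e^{20C_1ds-C_2ds/4}=e^{-ds}\le e^{-d^2}.\]

\medskip\noindent\textbf{Stage 2: The vertices that keep their images.}
Let $A_0$ consist of the vertices of degree more than $\frac12e^{\sqrt d}$ and those whose neighborhood contains a bad set. Then
\[\Ex|A_0|\le\big(4de^{-\sqrt d}+e^{2d^{3/2}-d^2}\big)n.\]
Starting from $A_0$, repeatedly add any vertex with more than $2d$ neighbors in the current set, and let $A$ be the final set. It spans at least $2d(|A|-|A_0|)$ edges and at most $d|A|$ edges. So $|A|\le2|A_0|$, and $\Ex|A|\le e^{-\sqrt d/2}n$. We set $\phi=\psi$ on $A$.

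\medskip\noindent\textbf{Stage 3: Greedy embedding.}
We embed the remaining vertices in order. The \emph{list} of a vertex is the common neighborhood in $U$ of the images of its embedded neighbors. We maintain that after $j\le d$ of its parents outside $A$ have been embedded, its list has size at least $e^{-x_{D-d+j}}|U|$. For $j=0$, this holds by the choice of $A$.

We map the next vertex to a uniformly random element of its list that is not exceptional for the current list and index of any unembedded neighbor. Since $\sigma\ge\sqrt d$, the number of choices is at least
\[\big(e^{-\sigma}-\tfrac12e^{\sqrt d}e^{-2\sigma}\big)|U|\ge\tfrac12e^{-\sigma}|U|\ge e^{-2s}N.\]
This defines a homomorphism $\phi$ from $H$ to $G[U]$.

We have $\Ent(\phi)\ge\Ent(A,\psi_A)+\Ent(\phi\mid\hat\omega,\psi)-\Ent(A)$. By Theorem~\ref{thm:top}(ii), and since $d$ is large,
\[\Def(\phi)\le(20ds)^\kappa e^{-\sqrt d/4}n+2sn+n\le4d(s/d)^\kappa n.\]
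To bound the leakage of a set $S$ with $|S|\le\Delta$, we reveal $\psi_S$, then $A\cap S$, and then $\phi_{S\setminus A}$. By Theorem~\ref{thm:top}(i),
\[\Leak(S)\le(4C_1L+4)+|S|+2s|S|\le\beta s(|S|+\Delta).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For an integer $s\ge C_0d$, say that an environment has \emph{depth} $s$ if $\Ex_\pi|U(\omega)|\ge e^{C_0d-s}N$. We prove the following statement by induction on $n$.
\begin{quote}
In every environment of depth $s$, the graph $H$ has an $s$-discreet copy in one of the two colors, with $\Def(\phi)\le4\beta d(s/d)^\kappa n$.
\end{quote}
The theorem follows by taking the one-point environment with $U=V$ and $s=C_0d$.

If $n=0$, we condition $\pi$ on $U(\omega)\ne\emptyset$, and the leakage is at most $s$. Let $n\ge1$, and take independent $\omega_1,\omega_2\sim\pi$. By Cauchy--Schwarz, $\Ex|U_{12}|\ge\alpha N$, where $\alpha=e^{2C_0d-2s}$. Apply Corollary~\ref{cor:dich} to each set $U_{12}$ of size at least $\alpha N/2$. There are three possible outcomes: a red good set, a blue good set, or a random pair of cliques. The pairs $(\omega_1,\omega_2)$ with one of these outcomes contribute at least $\alpha N/6$ to $\Ex|U_{12}|$.

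We define a doubling using this outcome. If it is a good set, we let $\tilde U$ be that set. If it is a pair of cliques, we let $\zeta$ be the random pair, and $\tilde U$ the set of vertices of $U_{12}$ joined to each clique in its color. For all other pairs $(\omega_1,\omega_2)$, we set $\tilde U=\emptyset$. By the choice of $C_0$, the doubling has depth $2s$, and every nonempty $\tilde U$ has size at least $e^{-2s}N$.

\paragraph{Case 1: good sets.} Apply Lemma~\ref{lem:good} with parameter $2s$, and then Lemma~\ref{lem:halve}. We obtain an $s$-discreet copy with $\Def(\phi)\le2^{\kappa+2}d(s/d)^\kappa n\le4\beta d(s/d)^\kappa n$.

\paragraph{Case 2: cliques.} By induction, $H^+$ has a $2s$-discreet copy in the doubling, in some color $G$. Let $X$ be the clique of that color. Condition~\eqref{eq:atoms} holds because $e^{2y_M}/|U_{12}|\le e^{2s}/N$. Lemma~\ref{lem:layer} gives an $s$-discreet copy of $H$ with
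\[\Def(\phi)\le4\beta d(2s/d)^\kappa\cdot2^{-\kappa-1}n+2\beta sn\le4\beta d(s/d)^\kappa n.\]
This completes the induction. \qed

\subsection{Proof of Theorem~\ref{thm:multi}}

We prove the following statement by induction on $j\ge0$, for a single color class $G$ and all integers $s\ge d$.
\begin{quote}
If an environment has $K_{r+jM}$-density at least $e^{-20ds}$ in $G$, then $H$ has an $s$-discreet copy in color $G$ with $\Def(\phi)\le\big(4\beta s+2^{-j}(20ds)^\kappa\big)n$.
\end{quote}
For $j=0$, this is Theorem~\ref{thm:top} with $L=20ds$ and $A=V(H)$.

For $j\ge1$, form the doubling in which $\zeta=X$ is uniform in $V^M$ and independent of $(\omega_1,\omega_2)$. Set $\tilde U=U_{12}\cap\Gamma(X)$ if $X$ is a clique of $G[U_{12}]$, and $\tilde U=\emptyset$ otherwise. The $K_{r+(j-1)M}$-density of this doubling is the probability that a random $(r+jM)$-tuple is a clique of $G[U_{12}]$. By Cauchy--Schwarz, this is at least $e^{-40ds}$. Apply the induction hypothesis to $H^+$ with parameter $2s$, and then Lemma~\ref{lem:layer}. The resulting copy satisfies
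\[\Def(\phi)\le\big(8\beta s+2^{1-j}(40ds)^\kappa\big)2^{-\kappa-1}n+2\beta sn\le\big(4\beta s+2^{-j}(20ds)^\kappa\big)n.\]

Now take $j=3\kappa\log_2d$ and $k=r+jM=O(d\log d)$. By the Erd\H{o}s--Szekeres bound~\cite{ES}, any sequence of $\ell^{\ell k}$ vertices contains a monochromatic clique of order $k$. Hence some color class $G$ has $t_{K_k}(G)\ge\ell^{-\ell k^2-1}$. We may thus apply the statement to the one-point environment with $s=O_\ell(d\log^2d)$. For $d$ large in terms of $\ell$, we have $(20ds)^\kappa\le d^{3\kappa}=2^j$. Therefore $\Def(\phi)=O_\ell(dn\log^2d)$. \qed

\section{Concluding remarks: from counting to embedding}\label{sec:concluding}

Our proof uses the fact that a count depends only on the total loss of entropy. The vertices at the $j$-th level of the recursion lose $2^{O(j)}d$ bits each, which is affordable because there are exponentially few of them. To find a single copy of $H$ in a complete graph on $2^{O(d)}n$ vertices, one could afford only about $O(d+j)$ bits for each of these vertices. For this reason, the argument does not give Sudakov's conjecture.

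In the proof of Theorem~\ref{thm:main}, the assumption of two colors is essential in Lemma~\ref{lem:book} and Corollary~\ref{cor:dich}, where a shortage of red edges produces blue ones. With more colors, we instead reserve a single clique of order $O(d\log d)$ at the start, and this causes the factor $\log^2d$ in Theorem~\ref{thm:multi}. It would be interesting to know whether $c_\ell(H)\ge2^{-O_\ell(dn)}$ for every $\ell$.

\begin{thebibliography}{99}
\bibitem{Bek} A.~Beker. The Erd\H{o}s--Moser sum-free set problem via improved bounds for $k$-configurations. Preprint, 2025.
\bibitem{BE} S.~A. Burr and P.~Erd\H{o}s. On the magnitude of generalized Ramsey numbers for graphs. In \emph{Infinite and Finite Sets}, North-Holland, 1975.
\bibitem{BR} S.~A. Burr and V.~Rosta. On the Ramsey multiplicities of graphs: problems and recent results. \emph{J. Graph Theory} 4, 1980.
\bibitem{CL} W.~Chen and Q.~Lin. Ramsey numbers of degenerate graphs: a single-exponential bound. arXiv:2612.04043.
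\bibitem{CFS} D.~Conlon, J.~Fox, and B.~Sudakov. Recent developments in graph Ramsey theory. In \emph{Surveys in Combinatorics 2015}, Cambridge University Press, 2015.
\bibitem{DS} N.~Dragani\'c and B.~Sudakov. Ramsey numbers of sparse graphs: the power of many cliques. arXiv:2612.02430.
\bibitem{Erd} P.~Erd\H{o}s. On the number of complete subgraphs contained in certain graphs. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7, 1962.
\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.} 2, 1935.
\bibitem{FHHK} Y.~Filmus, H.~Hatami, K.~Hosseini, and E.~Kelman. Sparse graph counting and Kelley--Meka bounds for binary systems. In \emph{FOCS}, 2024.
\bibitem{Fold} Folding theory and two Ramsey problems. Preprint, arXiv:2612.50012.
\bibitem{Fox} J.~Fox. There exist graphs with super-exponential Ramsey multiplicity constant. \emph{J. Graph Theory} 57, 2008.
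\bibitem{FS} J.~Fox and B.~Sudakov. Density theorems for bipartite graphs and related Ramsey-type results. \emph{Combinatorica} 29, 2009.
\bibitem{Goo} A.~W. Goodman. On sets of acquaintances and strangers at any party. \emph{Amer. Math. Monthly} 66, 1959.
\bibitem{GRR} R.~L. Graham, V.~R\"odl, and A.~Ruci\'nski. On graphs with linear Ramsey numbers. \emph{J. Graph Theory} 35, 2000.
\bibitem{KLM} Z.~Kelley, S.~Lovett, and R.~Meka. Explicit separations between randomized and deterministic number-on-forehead communication. In \emph{STOC}, 2024.
\bibitem{KM} Z.~Kelley and R.~Meka. Strong bounds for 3-progressions. In \emph{FOCS}, 2023.
\bibitem{Lee} C.~Lee. Ramsey numbers of degenerate graphs. \emph{Ann. of Math.} 185, 2017.
\bibitem{Sid} A.~F. Sidorenko. Cycles in graphs and functional inequalities. \emph{Math. Notes} 46, 1989.
\bibitem{Sud} B.~Sudakov. A conjecture of Erd\H{o}s on graph Ramsey numbers. \emph{Adv. Math.} 227, 2011.
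\bibitem{Tho} A.~Thomason. A disproof of a conjecture of Erd\H{o}s in Ramsey theory. \emph{J. London Math. Soc.} 39, 1989.
\end{thebibliography}

\end{document}
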